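\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\vep}{\varepsilon}

\title{\bf A short proof of the Qian--Wu criterion for $L^1$-uniqueness
of the Fokker--Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Qian and Wu proved that the Fokker--Planck equation of
$\Delta+b\cdot\nabla-V$ on a Riemannian manifold has a unique
$L^1$-solution whenever the operator can be compared with a
Sturm--Liouville operator having a no entrance boundary. We give a short
proof under the same hypotheses. The no entrance condition produces an
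explicit cut-off function, and the theorem follows on inserting this
function in Kato's inequality. The necessary and sufficient condition of
Qian and Wu in dimension one is recovered from the formula for reduction
of order.
\end{abstract}

\section{Introduction}

Let $M$ be a connected non-compact Riemannian manifold without boundary,
possibly incomplete, with volume measure $dx$. Given a locally Lipschitz
vector field $b$ and a locally bounded measurable potential $V\ge0$, put
$$
\LL f=\Delta f+b\cdot\nabla f,\qquad \LL^Vf=\LL f-Vf .
$$
The density of heat that diffuses with drift $b$ and is absorbed at rate
$V$ obeys the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_tu=\Delta u-\operatorname{div}(ub)-Vu .
\end{equation}
By an $L^1$-solution we mean a continuous curve $u:\rr^+\to L^1(M,dx)$
with $\langle u(t)-u(0),f\rangle=\int_0^t\langle u(s),\LL^Vf\rangle\,ds$
for all $t\ge0$ and $f\in C_0^\infty(M)$. The question is whether $u(0)$
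determines $u$. We recall the work closest to this note.

\begin{description}
\item{a)} For $\LL^V=\Delta$, completeness of $M$ is not enough
(Azencott \cite{Az}, Li--Schoen \cite{LS}). It becomes enough if the Ricci
curvature is bounded below by $-C(1+d(o,\cdot)^2)$ (Li \cite{Li}).

\item{b)} Wu and Zhang \cite{WZ} identified $L^1$-uniqueness for
(\ref{FP}) with a core property of $\LL^V$, called $L^\infty$-uniqueness.
For $V=0$ they characterized it on an interval in terms of Feller's
boundary classification \cite{Fe}, and gave sufficient conditions on
$\rr^d$. Lemle \cite{Le} treated Euclidean operators with a potential.

\item{c)} Qian and Wu \cite{QW} introduced a notion of no entrance boundary
that takes the potential into account. They showed that it characterizes
uniqueness on an interval \cite[Theorem 3.1]{QW} and that, by comparison,
it gives a sharp sufficient condition on $M$
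\cite[Theorems 4.1 and 4.5]{QW}. We know of no other proof in this
generality.

\item{d)} Combining Kato's inequality \cite{Ka} with cut-off functions is a
classical way to prove uniqueness. For manifolds see
Braverman--Milatovic--Shubin \cite[Appendix B]{BMS}, who credit Davies, and
G\"uneysu \cite{Gu}. Bisterzo, Farina and Pigola \cite[Section 4]{BFP} use
it in $L^1$, with cut-offs whose Laplacians are uniformly bounded.
Bogachev, R\"ockner and Shaposhnikov \cite{BRS} prove uniqueness of
integrable solutions on $\rr^d$ from a Lyapunov function $\Psi$ with a lower
bound on $\LL\Psi$ and an upper bound on $|\nabla\Psi|$.
\end{description}

Our purpose is to prove the theorems in c) by the method in d). The
cut-offs of \cite{BFP} need not exist under the hypotheses of \cite{QW}
(Example \ref{exa}). However, it is enough to have, for each large compact
set $K$, a compactly supported $f\ge0$ with
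\begin{equation}\label{cut}
f=1\ \text{ near }K,\qquad (\LL^V-\delta)f\le3\ \text{ a.e. on }M,
\end{equation}
where $\delta>0$ is fixed. We obtain $f$ by truncating the solution of a
one-dimensional \emph{inhomogeneous} equation with zero Cauchy data at a
point $R$. The no entrance condition says that this solution tends to
infinity as $R$ approaches the boundary. This observation (Lemmas
\ref{barrier} and \ref{cutoff}) is the contribution of the note. The
concluding estimate is as in \cite{BFP}, and the transplanting of
one-dimensional solutions goes back to Khas'minskii's tests \cite{Kh}.

The proof in \cite{QW} also starts from Kato's inequality. It then
integrates $|u|$ over level hypersurfaces, derives a distributional
differential inequality by the divergence theorem and the co-area formula,
iterates that inequality, and appeals to a further lemma to exclude
compactly supported solutions. None of these steps is needed here. In
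dimension one we likewise dispense with the three auxiliary lemmas and the
two-sided series estimate of \cite[Section 3.2]{QW}. We use no result of
\cite{QW}. The two facts that we quote, both used there as well, are the
duality criterion of \cite{WZ} and interior elliptic regularity.

Section 2 states these two facts. Section 3 settles the one-dimensional
case and constructs the barriers. Section 4 proves the comparison theorem
and its two-sided form.

\section{Background on $L^\infty$-uniqueness}

Let $(P_t^V)$ be the Feynman--Kac semigroup of the diffusion generated by
$\LL$, killed at rate $V$ and at its explosion time. Give $L^\infty$ the
topology $\CC(L^\infty,L^1)$ of uniform convergence on compact subsets of
$L^1$. As in \cite{WZ}, $\LL^V$ is called \emph{$L^\infty$-unique} if
$C_0^\infty$ is a core, in this topology, for the generator of $(P^V_t)$.
This definition and the next theorem apply on $M$ with $\mu=dx$, and also to
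the Sturm--Liouville operators of Section 3 with $\mu=m$, the speed measure.

\begin{thm}[{\cite[Theorem 2.1]{WZ}}]\label{dual}
For any fixed $\delta>0$ the following are equivalent.
\begin{description}
\item{(i)} $\LL^V$ is $L^\infty(\mu)$-unique.
\item{(ii)} The associated Fokker--Planck equation has exactly one
$L^1(\mu)$-solution for each initial value.
\item{(iii)} The only $u\in L^1(\mu)$ satisfying
\begin{equation}\label{res}
\int u\,(\LL^V-\delta)f\,d\mu=0,\qquad\forall f\in C_0^\infty,
\end{equation}
is $u=0$.
\end{description}
\end{thm}

This is abstract semigroup theory. The generator $B$ of the predual
semigroup on $L^1$ is a restriction of $(\LL^V)^*$, and $\delta-B$ is
bijective. So (iii) means that $B=(\LL^V)^*$, which is (i) by the
Hahn--Banach theorem. Our task is to verify (iii).

The second fact is local. If $u\in L^1_{loc}(M)$ satisfies (\ref{res}), with
$b$ and $V$ locally bounded, then
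\begin{equation}\label{reg}
u\in H^{1,2}_{loc}(M).
\end{equation}
Indeed $u\in H^{1,p}_{loc}(M)$ for every $p<\infty$, by
\cite[Corollary 2.10]{BKR} applied in charts.

Below, $C^{1,1}$ denotes the $C^1$ functions with locally Lipschitz first
derivatives. Relations involving their second derivatives hold almost
everywhere.

\section{$L^\infty$-uniqueness in dimension one}

In this section $-\infty\le x_0<y_0\le+\infty$ and
$$
\LL^Vf=af''+bf'-Vf\quad\text{on }(x_0,y_0),
$$
where $a>0$, $V\ge0$ and $a,1/a,b,V\in L^\infty_{loc}(x_0,y_0)$. Fix
$c\in(x_0,y_0)$ and $\delta>0$. The scale and speed measures $ds=s'dx$ and
$dm=m'dx$ are given by
$$
s'(x)=\exp\Big(-\int_c^x\frac{b(t)}{a(t)}\,dt\Big),\qquad m'=\frac1{as'},
$$
so that $\LL^Vf=(f'/s')'/m'-Vf$.

\subsection{Main result}

For $y\in(x_0,y_0)$ set, with oriented integrals,
\begin{equation}\label{phi}
I_0=1,\qquad I_n(y)=\int_c^yds(t)\int_c^t(V+\delta)I_{n-1}\,dm,\qquad
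\varphi=\sum_{n\ge0}I_n .
\end{equation}
In the notation of \cite{QW}, $I_n$ is $I_n^{V+\delta}$ to the right of $c$
and $J_n^{V+\delta}$ to the left.

\begin{thm}[Qian--Wu]\label{thm1}
The operator $(\LL^V,C_0^\infty(x_0,y_0))$ is $L^\infty(m)$-unique if and
only if
\begin{equation}\label{ne}
\int_c^{y_0}\varphi\,dm=+\infty\qquad\text{and}\qquad
\int_{x_0}^c\varphi\,dm=+\infty .
\end{equation}
In particular, if (\ref{ne}) holds for one $\delta>0$, it holds for all.
\end{thm}

\begin{defn}[\cite{QW}]
The endpoint $y_0$ (resp.\ $x_0$) is a \emph{no entrance boundary} if the
first (resp.\ second) integral in (\ref{ne}) diverges for some choice of $c$
and $\delta$.
\end{defn}

\subsection{Proof of Theorem \ref{thm1}}

On each compact interval $0\le I_n(y)\le C^n|y-c|^{2n}/(2n)!$. Thus
(\ref{phi}) is the convergent Picard series of the problem
\begin{equation}\label{ode}
(\varphi'/s')'=(V+\delta)\varphi\,m',\qquad \varphi(c)=1,\quad\varphi'(c)=0,
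\end{equation}
and $1\le\varphi\in C^{1,1}$. The product rule gives the classical formula
for reduction of order (cf.\ \cite[Chapter XI]{Ha}):
\begin{equation}\label{red}
(\LL^V-\delta)(\varphi k)=\frac1{\varphi\,m'}
\Big(\frac{\varphi^2k'}{s'}\Big)',\qquad k\in C^{1,1}.
\end{equation}

Let $u\in L^1_{loc}$ and put $w=u/s'$. Equation (\ref{res}) says that
$(w'-wb/a)'=(V+\delta)um'$ in the sense of distributions. If it holds, then
$w'\in L^1_{loc}$, so $w$ and $u$ are locally absolutely continuous, and
$u'/s'=w'-wb/a$ is locally Lipschitz. Hence the solutions of (\ref{res}) are
the $C^{1,1}$ solutions of $(\LL^V-\delta)u=0$. By (\ref{red}) these are
\begin{equation}\label{gen}
u=\varphi k,\qquad k(x)=C_1+C_2\int_c^x\frac{ds}{\varphi^2},\qquad
C_1,C_2\in\rr .
\end{equation}
By Theorem \ref{dual}, we must decide whether a non-zero one lies in $L^1(m)$.

\medskip\noindent{\bf Sufficiency.} Assume (\ref{ne}) and
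$\varphi k\in L^1(m)$. The function $k$ is monotone, and the measure
$\varphi\,dm$ has infinite mass near each endpoint. So $k$ tends to $0$ at
both endpoints, and therefore $k=0$.

\medskip\noindent{\bf Necessity.} Suppose that
$\int_c^{y_0}\varphi\,dm<\infty$; the other case is symmetric. By
(\ref{ode}), $\varphi$ is monotone on each side of $c$, and
$\delta\,|\int_c^t\varphi\,dm|\le|\varphi'(t)|/s'(t)$. Hence
\begin{equation}\label{fin}
\int_{x_0}^{y_0}\Big|\int_c^t\varphi\,dm\Big|\,\frac{ds(t)}{\varphi(t)^2}
\le\frac1\delta\int_{x_0}^{y_0}\frac{|\varphi'|}{\varphi^2}\,dt\le\frac2\delta .
\end{equation}
The factor $|\int_c^t\varphi\,dm|$ is bounded away from $0$ outside any
neighbourhood of $c$. So $k(x)=\int_{x_0}^xds/\varphi^2$ is finite and
bounded, and $u=\varphi k$ is a positive solution of the form (\ref{gen}).
It is $m$-integrable on $(c,y_0)$ because $k$ is bounded. By Fubini's
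theorem, $\int_{x_0}^cu\,dm$ is the part $t<c$ of the left side of
(\ref{fin}), which is finite. Thus $u\in L^1(m)$ and uniqueness fails. \qed

\subsection{Barriers at a no entrance boundary}

Section 4 needs only the following consequence of (\ref{red}).

\begin{lem}\label{barrier}
For $R\in(x_0,y_0)$, let $g_R=0$ on $[R,y_0)$ and
\begin{equation}\label{g}
g_R(r)=\varphi(r)\int_r^R\frac{ds(t)}{\varphi(t)^2}\int_t^R\varphi\,dm,
\qquad x_0<r\le R .
\end{equation}
Then $g_R\in C^{1,1}$ and
$$
g_R\ge0,\qquad g_R'\le0,\qquad(\LL^V-\delta)g_R\le1 .
$$
If $\int_c^{y_0}\varphi\,dm=+\infty$, then $g_R(r)\to+\infty$ as
$R\uparrow y_0$, for every $r$.
\end{lem}

\begin{proof}
The function (\ref{g}) is nonnegative and vanishes at $R$ together with its
derivative, so its extension by zero is $C^{1,1}$. By (\ref{red}),
$(\LL^V-\delta)g_R=1$ on $(x_0,R)$. On this interval
$(g_R'/s')'=((V+\delta)g_R+1)m'\ge0$, and $g_R'(R)=0$ then gives
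$g_R'\le0$. The last assertion follows by monotone convergence in (\ref{g}).
\end{proof}

\section{Riemannian manifold case: cut-offs from the one-dimensional model}

We return to the operator $\LL^V=\Delta+b\cdot\nabla-V$ on $M$. The
comparison hypothesis of \cite{QW} is as follows.

\medskip\noindent{\bf Assumption (A)}
\begin{description}
\item{\bf(1)} There are a function $\rho:M\to[x_0,y_0)$ and a number
$c_0\in[x_0,y_0)$ such that $\{\rho\le l\}$ is compact for every $l<y_0$, and
$\rho$ is $C^2$ with $\nabla\rho\ne0$ on the open set $\{\rho>c_0\}$.

\item{\bf(2)} There are functions $\alpha>0$, $\beta$ and $q\ge0$, with
$\alpha,1/\alpha,\beta,q\in L^\infty_{loc}(x_0,y_0)$, such that a.e.\ on
$\{\rho>c_0\}$
\begin{equation}\label{A}
|\nabla\rho|^2\le\alpha(\rho),\qquad
\LL\rho\ge\frac{\beta(\rho)}{\alpha(\rho)}|\nabla\rho|^2,\qquad
V\ge q(\rho).
\end{equation}
\end{description}

\begin{thm}[Qian--Wu]\label{main}
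Assume {\bf (A)}, and let $y_0$ be a no entrance boundary for
$$
\LL^{1,q}=\alpha(r)\frac{d^2}{dr^2}+\beta(r)\frac d{dr}-q(r).
$$
Then $(\LL^V,C_0^\infty(M))$ is $L^\infty(M,dx)$-unique. Equivalently,
(\ref{FP}) has exactly one $L^1$-solution for each $u(0)\in L^1(M,dx)$.
\end{thm}

From now on $c$ and $\delta$ are values for which the no entrance integral of
$\LL^{1,q}$ diverges, and $g_R$ is the function of Lemma \ref{barrier} for
$\LL^{1,q}$. No relation between $c$ and $c_0$ is required.

\begin{remarks}
In \cite{QW} it is also assumed that $M$ is oriented and that $\rho$ is onto.
We use neither assumption. The following picture motivates the choice of
$g_R$, but plays no part in the proof. Start the diffusion with generator
$\alpha\frac{d^2}{dr^2}+\beta\frac d{dr}$ at $R$, reflect it there, and send
it back to $R$ at rate $q+\delta$. Then $g_R(r)$ is the mean time it needs to
reach $r$. Heat cannot enter from $y_0$ when this time diverges as
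$R\uparrow y_0$.
\end{remarks}

The first lemma is Kato's inequality, with its usual proof by regularization
(cf.\ \cite{Ka}, and \cite{Eb} for operators with drift).

\begin{lem}\label{kato}
If $u\in L^1_{loc}(M)$ satisfies (\ref{res}), then
$\int_M|u|\,(\LL^V-\delta)f\,dx\ge0$ for every compactly supported
$0\le f\in C^{1,1}(M)$.
\end{lem}

\begin{proof}
By (\ref{reg}) and density,
$$
\int_M\big[(\nabla u-ub)\cdot\nabla\psi+(V+\delta)u\psi\big]\,dx=0
$$
for every compactly supported $\psi\in H^{1,2}(M)$. Let
$v=\sqrt{u^2+\vep^2}$ and take $\psi=fu/v$. We have $\nabla v=(u/v)\nabla u$
and $\nabla(u/v)=\vep^2v^{-3}\nabla u$. After integrating
$\nabla v\cdot\nabla f$ by parts, we obtain
\begin{align*}
\int_M\Big[v\Delta f+\frac{u^2}v\big(b\cdot\nabla f-(V+\delta)f\big)\Big]dx
&=\int_Mf\,\frac{\vep^2}{v^3}\big(|\nabla u|^2-ub\cdot\nabla u\big)\,dx\\
&\ge-\frac\vep4\int_Mf|b|^2\,dx .
\end{align*}
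The last step uses $|\nabla u|^2-ub\cdot\nabla u\ge-u^2|b|^2/4$ and
$\vep u^2\le v^3$. Both $v$ and $u^2/v$ differ from $|u|$ by at most $\vep$.
Let $\vep\downarrow0$.
\end{proof}

\begin{lem}\label{cutoff}
Under the hypotheses of Theorem \ref{main}, let $K$ be a compact set whose
interior contains $\{\rho\le c_0\}$. Then there is a compactly supported
$0\le f\in C^{1,1}(M)$ satisfying (\ref{cut}).
\end{lem}

\begin{proof}
The function $\rho$ is continuous near the compact set $\partial K$, so
$\rho\le r$ on $\partial K$ for some $r<y_0$. By Lemma \ref{barrier} we can
choose $R$ with $g_R(r)>1$. On $\{\rho>c_0\}$ put $G=g_R(\rho)$. Since $g_R$
is nonincreasing, $G>1$ near $\partial K$.

On $\{\rho>c_0\}$ we have $\nabla\rho\ne0$, so $\rho$ pulls null sets back to
null sets and the chain rule holds a.e. The three inequalities (\ref{A}) and
Lemma \ref{barrier} give
\begin{equation}\label{LG}
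\begin{aligned}
\LL G&=g_R''(\rho)|\nabla\rho|^2+g_R'(\rho)\,\LL\rho
\le\frac{|\nabla\rho|^2}{\alpha(\rho)}\,(\alpha g_R''+\beta g_R')(\rho)\\
&\le\frac{|\nabla\rho|^2}{\alpha(\rho)}\big((q(\rho)+\delta)G+1\big)
\le(V+\delta)G+1 .
\end{aligned}
\end{equation}

Let $\Phi(t)=1-(1-t)^3$ for $0\le t\le1$ and $\Phi(t)=1$ for $t\ge1$. This
function is $C^2$ and concave, with $0\le\Phi'\le3$ and $\Phi(0)=0$. In
particular $t\Phi'(t)\le\Phi(t)$. Define
$$
f=1\ \text{ on }K,\qquad f=\Phi(G)\ \text{ on }M\setminus K .
$$
Then $f=1$ near $K$, so $0\le f\in C^{1,1}(M)$. It vanishes outside the
compact set $K\cup\{\rho\le R\}$. On $K$ we have $\LL f=0$. On
$M\setminus K$, (\ref{LG}) gives
\[
\LL f=\Phi'(G)\,\LL G+\Phi''(G)|\nabla G|^2
\le\Phi'(G)\big((V+\delta)G+1\big)\le(V+\delta)f+3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u\in L^1(M,dx)$ satisfy (\ref{res}), and take $K$ and $f$ as in Lemma
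\ref{cutoff}. The function $(\LL^V-\delta)f$ is at most $-\delta$ on $K$ and
at most $3$ elsewhere. Lemma \ref{kato} therefore gives
$$
\delta\int_K|u|\,dx\le3\int_{M\setminus K}|u|\,dx .
$$
As $K$ exhausts $M$, the right side tends to $0$. Hence $u=0$, and Theorem
\ref{dual} applies.
\end{proof}

The construction treats each end separately, so it also gives the two-sided
statement.

\begin{thm}[Qian--Wu]\label{two}
Let $\rho:M\to(x_0,y_0)$, where $-\infty\le x_0<y_0\le+\infty$, be such that
compact subintervals have compact preimages. Let $x_0<c_1<c_2<y_0$, and
suppose that $\rho$ is $C^2$ with $\nabla\rho\ne0$ on
$\{\rho<c_1\}\cup\{\rho>c_2\}$. With $\alpha,\beta,q$ as in {\bf (A)}, assume
that (\ref{A}) holds a.e.\ on $\{\rho>c_2\}$, and that it holds a.e.\ on
$\{\rho<c_1\}$ with the middle inequality reversed. If both $x_0$ and $y_0$
are no entrance boundaries for $\LL^{1,q}$, then $(\LL^V,C_0^\infty(M))$ is
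$L^\infty(M,dx)$-unique.
\end{thm}

\begin{proof}
The series (\ref{phi}) increases with $\delta$, so one value of $\delta$
serves for both endpoints. Let $K$ be a compact set containing
$\{c_1\le\rho\le c_2\}$ in its interior, and put $f=1$ on $K$. The complement
of $K$ is the disjoint union of the open sets $\{\rho>c_2\}\setminus K$ and
$\{\rho<c_1\}\setminus K$. On the first, define $f$ as in Lemma
\ref{cutoff}. On the second, do the same with the function $-\rho$ and the
coefficients $\alpha(-r)$, $-\beta(-r)$, $q(-r)$. These satisfy (\ref{A}) on
$\{\rho<c_1\}$, and their right endpoint $-x_0$ is a no entrance boundary.

The resulting $f$ is nonnegative, $C^{1,1}$, and satisfies (\ref{cut}). It
vanishes outside the union of $K$ and the preimage of a compact interval. The
proof of Theorem \ref{main} now applies unchanged.
\end{proof}

\begin{example}\label{exa}
Let $\LL^V=\Delta$ on a Cartan--Hadamard manifold, and let $\rho=d(o,\cdot)$.
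Away from $o$ we have $|\nabla\rho|=1$ and $\Delta\rho\ge0$, so {\bf (A)}
holds with $\alpha=1$ and $\beta=q=0$. For $\delta=1$,
$$
\varphi(r)=\cosh(r-c),\qquad g_R(r)=\cosh(R-r)-1\quad(r\le R).
$$
Thus $\Delta$ is $L^\infty$-unique, as found in \cite{QW}.

This example shows why the bound in (\ref{cut}) has to be one-sided. Suppose
that $f_n\in C_0^2(M)$ satisfy $0\le f_n\le1$ and $|\Delta f_n|\le C$, and
that each compact set lies in $\{f_n=1\}$ for all large $n$. Let $(P_t)$ be
the heat semigroup. Dominated convergence in
$P_tf_n-f_n=\int_0^tP_\tau\Delta f_n\,d\tau$ gives $P_t1=1$. This fails on
Cartan--Hadamard manifolds whose curvature tends to $-\infty$ fast enough
\cite{Az}.
\end{example}

\end{document}
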